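\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\nrm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\Bin}{Bin}

\title{\bf A Short Proof for Distribution Estimation\\ under the Infinity Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontorovich and Painsky bounded the $\ell_\infty$ error of the empirical distribution over a countable alphabet in terms of a rank-weighted variance. We prove their theorem with a single union bound. The key observation is that, at the cost of one extra count, Bernstein's bound for a binomial may be multiplied by the binomial's mean. The proof takes less than a page and gives slightly more than the original: it covers every sample size, has a smaller lower-order term, and removes an additive $81/n$ from the failure probability. A fully empirical version with explicit constants follows on the same event.
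\end{abstract}

\section{Introduction}

Let $p$ be an unknown distribution over $\N=\{1,2,\ldots\}$, and let $\hat p$ list the relative frequencies of the symbols in $n$ independent draws from $p$. For one fixed symbol $i$, Bernstein's inequality shows that with probability at least $1-2\mathe^{-L}$,
\begin{equation}\label{eq:single}
|p_i-\hat p_i|\le\sqrt{\frac{2p_i(1-p_i)L}{n}}+\frac{L}{3n}.
\end{equation}
The main theorem of \citet[Theorem 3]{KP} controls all the symbols at once. It states that for $n\ge81$ and $\delta\in(0,1)$, with probability at least $1-\delta-81/n$,
\begin{equation}\label{eq:KP}
\nrm{p-\hat p}_\infty\le
2\sqrt{\frac{U}{n}+\frac{v^*}{n}\log\frac2\delta}
+\frac{4}{3n}\log\frac{2(n+1)}{\delta}+\frac{\log n}{n}
\end{equation}
holds for each of the three choices
\[
U=V^*,\qquad U=v^*\log\frac1{v^*},\qquad U=v^*\log(n+1),
\]
and that the first choice is never larger than the second. Here $v^*=\max_i p_i(1-p_i)$, and $V^*$ is the rank-weighted version of $v^*$ defined in \eqref{eq:defs} below.

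It is natural to try to obtain \eqref{eq:KP} by summing the failure probabilities in \eqref{eq:single}. The obstacle is that the sum converges only if $L$ tends to infinity with $i$, and then the term $L/(3n)$ is unbounded. Much of the original proof is devoted to a separate analysis of the rare symbols, which circumvents this obstacle.

\paragraph{Our contributions.}
We show that the direct approach works after one small change. A rare symbol cannot be overestimated unless it appears in the sample. Setting one appearance aside adds $1/n$ to \eqref{eq:single} and multiplies the failure probability by $\min\{1,np_i\}$ (Lemma~\ref{lem:key}). These factors sum to at most $n$, so $L$ never needs to exceed $\log(4n/\delta)$. One union bound then gives Theorem~\ref{thm:main}, which contains all of \eqref{eq:KP}. Next, we deduce its data-dependent counterpart in Theorem~\ref{thm:emp}. The only outside result that we use is \eqref{eq:single}.

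\section{Definitions and Problem Statement}

Let $X_1,\ldots,X_n$ be independent with law $p$, whose support may be infinite. The maximum likelihood estimator (MLE) is $\hat p_i=\#\{j:X_j=i\}/n$, so that $n\hat p_i\sim\Bin(n,p_i)$. Our goal is a bound on $\nrm{p-\hat p}_\infty=\sup_{i\in\N}|p_i-\hat p_i|$ that fails with probability at most $\delta$.

For a distribution $q$, let $q^\downarrow$ list its positive masses in non-increasing order, followed by zeros if there are finitely many. Define
\begin{equation}\label{eq:defs}
v_i(q)=q_i(1-q_i),\qquad
v^*(q)=\max_{i\in\N}v_i(q),\qquad
V^*(q)=\sup_{i\in\N}v_i(q^\downarrow)\log(i+1).
\end{equation}
We write $v_i,v^*,V^*$ when $q=p$, and $\hat v_i,\hat v^*,\hat V^*$ when $q=\hat p$. Logarithms are natural, and $\varphi(t)=t\log(1/t)$ with $\varphi(0)=0$.

\section{Related Work}

The closest work is the original proof of \eqref{eq:KP}. (Our descriptions and theorem numbers refer to the arXiv version of \citealp{KP}.) It handles the masses $p_i\ge1/n$ by a maximal inequality extracted from a proof of \citet{CK}. The remaining masses are divided into infinitely many dyadic classes, each of which is treated by a relative-entropy Chernoff bound. The resulting series is bounded by $81/n$ through a derivative estimate for $n>200$ and a numerical evaluation for $10\le n\le200$. Our proof needs none of these steps.

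\citet{BV} determine the expected maximal deviation of a sequence of independent binomials up to universal constants, and also give high-probability bounds. Their results are finer than \eqref{eq:KP} for very small masses. They rest on matching concentration and anti-concentration estimates and do not provide the constants in \eqref{eq:KP}. More recently, \citet[Theorem 2.2]{CKL} gave a version of \eqref{eq:KP} in terms of $\hat V^*$ and $\hat v^*$, with unspecified constants and failure probability $2\delta+162/n$. Their argument takes \eqref{eq:KP} as an input. We are not aware of another proof of \eqref{eq:KP} as stated.

The individual tools below are familiar. Dividing the failure probability among the ranks is a standard device, and the rank-weighted functional comes from \citet{CK}. Setting aside one success of a binomial is the classical size-bias construction; see \citet{AGK}. A related bound on the counts of symbols with mass at most $1/n$, which also carries one extra count, appears for dependent samples in \citet[Section 5.4]{NMP}. The proof that $V^*\le\varphi(v^*)$ is V.~Vor\'a\v{c}ek's, as reported by \citet{KP}. Passing to an empirical variance by solving a quadratic inequality follows \citet{DH}. Our contribution is to combine the size-bias step with truncated rank weights, so that one sum covers the whole alphabet.

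\section{Main Results}

We begin with the bound in terms of the true distribution.

\begin{theorem}\label{thm:main}
Let $p$ be a distribution over $\N$, let $n\ge1$ and $\delta\in(0,1)$, and put $W=\min\{V^*,\,v^*\log(n+1)\}$. Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\nrm{p-\hat p}_\infty\le
2\sqrt{\frac{W}{n}+\frac{v^*}{n}\log\frac2\delta}
+\frac{1}{3n}\log\frac{4n}{\delta}+\frac1n.
\end{equation}
Moreover, $V^*\le\varphi(v^*)$.
\end{theorem}

The proof is given in Section~\ref{sec:proof-main}. Let us compare \eqref{eq:main} with \eqref{eq:KP}. By the theorem, $W\le U$ for each of the three choices of $U$. Further, $\log(4n/\delta)\le2\log(2(n+1)/\delta)$, and $1\le\log n$ for $n\ge3$. Hence all three forms of \eqref{eq:KP} hold simultaneously for every $n\ge3$, with probability at least $1-\delta$.

\begin{remark}
\citet{KP} deduce the third form of \eqref{eq:KP} from the first through $V^*\le v^*\log(n+1)$. This inequality fails when $p$ is uniform on more than $n$ symbols, although their argument is easily repaired by restricting the supremum in $V^*$ to $i\le n$. Our proof yields the minimum $W$ directly.
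\end{remark}

Our second result replaces the unknown functionals by their observed values.

\begin{theorem}\label{thm:emp}
Let $p$ be a distribution over $\N$, and let $n\ge1$ and $\delta\in(0,1)$. Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:emp}
\nrm{p-\hat p}_\infty\le
2\sqrt{\frac{\hat V^*}{n}+\frac{\hat v^*}{n}\log\frac2\delta}
+\frac{4}{n}\log\frac{4n}{\delta}.
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof-emp}. A bound of this form was conjectured by \citet{KP} and first given by \citet{CKL}. Theorem~\ref{thm:emp} supplies explicit constants and failure probability $\delta$.

\begin{remark}
Put $b^2=\frac4n\log\frac{2(n+1)}\delta$. Since $\hat p$ has at most $n$ atoms, $\hat V^*\le\hat v^*\log(n+1)$. Also, $(4n/\delta)^2\le(2(n+1)/\delta)^3$. The right-hand side of \eqref{eq:emp} is therefore at most $b\sqrt{\hat v^*}+3b^2/2$, which implies the empirical bound of \citet[Theorem 4]{KP}.
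\end{remark}

\section{Discussion and Conclusions}

A sample of size $n$ contains at most $n$ distinct symbols, and an unseen symbol of mass below $1/n$ has error below $1/n$. This suggests that simultaneous estimation should cost no more than a union bound over about $n$ events, whatever the size of the alphabet. Lemma~\ref{lem:key} makes this precise, and the rank weights reduce the cost for the leading symbols from $\log n$ to about $2\log(i+1)$. The simplification does not depend on a sharper form of Bernstein's inequality. With the constant $2/3$ used by \citet{KP} in place of the $1/3$ in \eqref{eq:single}, the same proof gives \eqref{eq:main} with $2/3$ in place of $1/3$, which still implies \eqref{eq:KP}. We have not revisited the moment-based bounds or the lower bounds of that paper.

\section{Proofs}

Symbols of mass zero almost surely do not occur, and all our statements are invariant under relabeling. We therefore assume that $p_1\ge p_2\ge\cdots$.

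\subsection{A Proof for Theorem \ref{thm:main}}\label{sec:proof-main}

\subsubsection{An Auxiliary Result}

Let $Y\sim\Bin(n,\theta)$, let $L>0$, and put $t=\sqrt{2n\theta(1-\theta)L}+L/3$. In terms of counts, Bernstein's inequality \citep[Theorem 2.10]{BLM} reads
\begin{equation}\label{eq:bern}
\P(|Y-n\theta|>t)\le2\mathe^{-L}.
\end{equation}

\begin{lemma}\label{lem:key}
With $Y$, $L$ and $t$ as above,
\[
\P(|Y-n\theta|>t+1)\le2\min\{1,n\theta\}\,\mathe^{-L}.
\]
\end{lemma}

\begin{proof}
If $n\theta\ge1$, this follows from \eqref{eq:bern}. Otherwise $Y-n\theta>-1$, so the event in question is $\{Y>n\theta+t+1\}$. Write $Y=\xi_1+\cdots+\xi_n$ with independent Bernoulli$(\theta)$ summands. On this event, some $j$ satisfies both $\xi_j=1$ and $Y-\xi_j>n\theta+t$. Since $Y-\xi_j$ is independent of $\xi_j$ and is at most $Y$,
\[
\P(Y>n\theta+t+1)\le\sum_{j=1}^n\theta\,\P(Y-\xi_j>n\theta+t)
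\le n\theta\,\P(Y>n\theta+t)\le2n\theta\,\mathe^{-L}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

Put $m_i=\min\{i(i+1),n\}$ and $L_i=\log(4m_i/\delta)$. Let $E$ be the event that
\begin{equation}\label{eq:E}
|p_i-\hat p_i|\le\sqrt{\frac{2v_iL_i}{n}}+\frac{L_i}{3n}+\frac1n
\qquad\text{for all }i\in\N.
\end{equation}
By Lemma~\ref{lem:key} and the union bound,
\[
\P(E^c)\le\frac\delta2\sum_{i\in\N}\frac{\min\{1,np_i\}}{\min\{i(i+1),n\}}
\le\frac\delta2\sum_{i\in\N}\left(\frac1{i(i+1)}+p_i\right)=\delta.
\]
Since $m_i\le\min\{i+1,n+1\}^2$ and $4/\delta\le(2/\delta)^2$, we have
\begin{equation}\label{eq:L}
L_i\le2\log\min\{i+1,n+1\}+2\log\frac2\delta,
\end{equation}
and hence $2v_iL_i\le4\big(W+v^*\log(2/\delta)\big)$. Substituting this and $L_i\le\log(4n/\delta)$ into \eqref{eq:E} gives \eqref{eq:main}.

For the last assertion, $ip_i\le1$ implies $(i+1)v_i\le(1+p_i)(1-p_i)\le1$. Thus $v_i\log(i+1)\le\varphi(v_i)\le\varphi(v^*)$, because $\varphi$ is increasing on $[0,1/4]$. \qed

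\subsection{A Proof for Theorem \ref{thm:emp}}\label{sec:proof-emp}

We show that \eqref{eq:emp} holds on the event $E$. Put $L=\log(4n/\delta)$ and $s=\sqrt{2L/n}$. If $n\le5$, then $4L/n>1$ and there is nothing to prove. Otherwise $L\ge3$, so the last two terms in \eqref{eq:E} sum to at most $s^2/3$. The map $x\mapsto x(1-x)$ is $1$-Lipschitz on $[0,1]$, so \eqref{eq:E} gives $v_j\le\hat v_j+s\sqrt{v_j}+s^2/3$ for every $j$. Completing the square yields $(\sqrt{v_j}-s/2)^2\le\hat v_j+s^2$, and therefore
\begin{equation}\label{eq:sd}
\sqrt{v_j}\le\sqrt{\hat v_j}+3s/2.
\end{equation}

Next, we pass to the empirical ranks. If $x\ge y$ are the masses of two distinct symbols under some distribution, then $x(1-x)-y(1-y)=(x-y)(1-x-y)\ge0$. Sorting the masses thus also sorts the variances. In particular, $v_1\ge v_2\ge\cdots$, and $v_i(\hat p^\downarrow)$ is the $i$th largest of the $\hat v_j$. By \eqref{eq:sd},
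\[
\sqrt{v_i}=\min_{j\le i}\sqrt{v_j}
\le\min_{j\le i}\sqrt{\hat v_j}+\frac{3s}2
\le\sqrt{v_i(\hat p^\downarrow)}+\frac{3s}2.
\]
We insert this into \eqref{eq:E}, and use $\sqrt{2L_i/n}\le s$ and then \eqref{eq:L}, to obtain
\[
|p_i-\hat p_i|
\le\sqrt{\frac{2v_i(\hat p^\downarrow)L_i}{n}}+\frac{3s^2}{2}+\frac{s^2}{3}
\le2\sqrt{\frac{\hat V^*}{n}+\frac{\hat v^*}{n}\log\frac2\delta}+2s^2
\]
for every $i\in\N$. Since $2s^2=4L/n$, this is \eqref{eq:emp}. \qed

\begin{thebibliography}{9}

\bibitem[Arratia et~al.(2019)]{AGK}
R.~Arratia, L.~Goldstein, and F.~Kochman.
Size bias for one and all.
\emph{Probability Surveys}, 16:1--61, 2019.

\bibitem[Blanchard and Vor\'a\v{c}ek(2024)]{BV}
M.~Blanchard and V.~Vor\'a\v{c}ek.
Tight bounds for local Glivenko--Cantelli.
In \emph{Algorithmic Learning Theory}, 2024. arXiv:2308.01896.

\bibitem[Boucheron et~al.(2013)]{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
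\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[Cohen and Kontorovich(2023)]{CK}
D.~Cohen and A.~Kontorovich.
Local Glivenko--Cantelli.
In \emph{Conference on Learning Theory}, 2023. arXiv:2209.04054.

\bibitem[Cohen et~al.(2026)]{CKL}
D.~Cohen, A.~Kontorovich, and Y.~Livshitz.
Improved distribution estimation in $\ell_\infty$.
arXiv:2605.30509, 2026.

\bibitem[Dasgupta and Hsu(2008)]{DH}
S.~Dasgupta and D.~Hsu.
Hierarchical sampling for active learning.
In \emph{International Conference on Machine Learning}, 2008.

\bibitem[Kontorovich and Painsky(2025)]{KP}
A.~Kontorovich and A.~Painsky.
Distribution estimation under the infinity norm.
\emph{Journal of Machine Learning Research}, 26(162):1--30, 2025. arXiv:2402.08422.

\bibitem[Nakul et~al.(2025)]{NMP}
M.~Nakul, V.~Muthukumar, and A.~Pananjady.
Estimating stationary mass, frequency by frequency.
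arXiv:2503.12808, 2025.

\end{thebibliography}

\end{document}
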